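\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\ft{{\mathfrak t}}
\def\cB{{\mathcal B}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\Vol{{\rm Vol}}
\def\git{/\!/}
\def\eps{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the Sphere Partition Function Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jockers, Kumar, Lapan, Morrison and Romo conjectured that the two-sphere partition function of a gauged linear sigma model computes the quantum K\"ahler potential of its Calabi--Yau target. We show that the integral defining it, which often fails to converge absolutely, is summable to a real analytic function off a discriminant. We then prove the conjecture for zero loci of bundles with nef weights in abelian and nonabelian GIT quotients, under the hypotheses of the known genus zero mirror theorems.
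\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Let $G$ be a connected complex reductive group with a maximal torus $T$ of rank $k\geq 1$. Let $\Lambda$ be the cocharacter lattice of $T$ and put $\ft=\Lambda\otimes\R$. Consider a representation of $G$ whose weights $w_1,\ldots,w_n$ span $\ft^*$ and satisfy
\begin{equation}\label{CY}
w_1+\cdots+w_n=0 .
\end{equation}
Together with positive numbers $s_1,\ldots,s_n$, the halves of the R-charges, this is the matter content of a Calabi--Yau gauged linear sigma model \cite{Witten}. For a representation of the form $V\oplus E^*$, the model can describe a Calabi--Yau manifold $X$ cut out in a GIT quotient $V\git G$ by a section of the bundle associated to $E$.

\smallskip
We write $W$ for the Weyl group, $\Delta_+$ for the set of positive roots and $2\rho$ for their sum. The K\"ahler parameters of the model form the subtorus $\TT_G={\rm Hom}(G,\C^*)\otimes\C^*$ of $\TT=\Lambda^\vee\otimes\C^*$. For $z\in\TT$ we write $\log z=-r+\ii\phi$ with $r,\phi\in\ft^*$. For $\xi\in\ft_\C$ and $m\in\Lambda$ we put $\nu=\xi-\frac m2$ and $\tilde\nu=\xi+\frac m2$, so that
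$$
z^{-\nu}\bar z^{-\tilde\nu}=\ee^{2r(\xi)+\ii\phi(m)} .
$$
We fix a Euclidean norm on $\ft$. The measure $d\xi$ on $\ii\ft$ gives $2\pi\ii\Lambda$ covolume one.

\begin{definition}\label{defZ}
Put
$$
M_s(\xi,m)=\prod_{j=1}^n\frac{\Gamma(s_j+w_j(\nu))}{\Gamma(1-s_j-w_j(\tilde\nu))}.
$$
The \emph{sphere partition function} is
\begin{equation}\label{Z}
Z(z)=\frac1{|W|}\sum_{m\in\Lambda}(-1)^{2\rho(m)}\int_{\ii\ft}
\prod_{\alpha\in\Delta_+}\big(-\alpha(\nu)\alpha(\tilde\nu)\big)\,M_s(\xi,m)\,z^{-\nu}\bar z^{-\tilde\nu}\,d\xi .
\end{equation}
The right hand side is understood by inserting $\ee^{-\eta(|\xi|^2+|m|^2)}$ and letting $\eta\to0^+$.
\end{definition}

This formula was found in \cite{BC,DGLL}. The sign $(-1)^{2\rho(m)}$ is from \cite{HR}; for products of general linear groups it only changes the signs of the coordinates on $\TT_G$. The regularization has no effect when \eqref{Z} converges absolutely, but absolute convergence fails whenever $k\geq\dim X$, see Remark \ref{diverge}.

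\smallskip
Jockers, Kumar, Lapan, Morrison and Romo \cite{JKLMR} conjectured that
$$Z=\ee^{-K},$$
where $K$ is the K\"ahler potential on the quantum K\"ahler moduli space of $X$. The potential is built from genus zero Gromov--Witten invariants, and $\ee^{-K}$ is defined up to the squared modulus of a holomorphic function. They tested this on three threefolds, and quantum field theory arguments were given in \cite{GL,GGK}. Residue calculations have related $Z$ to Givental's $I$-function \cite{BSTV}, to the Gamma class \cite{HJLM} and to the model with gauge group $T$ \cite{HKM}, and have confirmed the conjecture for certain hypersurfaces \cite{ABL}. A general formula for $Z$ in these terms was proposed in \cite{EK} and tested on abelian models with one or two parameters. For $k=1$ the residue expansion of such integrals is established in \cite{Neretin}. Thus the expected answer is known. What has been missing, to our knowledge, is a proof in arbitrary rank that \eqref{Z} defines a function and that this function equals the expected answer.

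\smallskip
We call a nonempty open convex rational polyhedral cone $C\subset\ft^*$ a \emph{phase} if it meets no cone spanned by fewer than $k$ of the weights. GIT chambers of $T$ are phases. A statement holds \emph{deep in $C$} if it holds on
$$
U=\{z\in\TT:\ r\in r_0+C\},
$$
where $r_0$ is a large enough multiple of a point of $C$. Our first result requires nothing beyond the assumptions made so far.

\medskip\noindent
{\bf Theorem \ref{thm1}.}
The limit defining $Z$ exists and is real analytic outside of a closed algebraic subset of $\TT$. This subset has no points deep in any phase.

\medskip
Geometric phases are defined in Definition \ref{defgeom}. The main conditions are that $V\git T$ is a projective orbifold and that the weights of $E$ are nef on it. In the next statement $\cI$ is the $I$-function of $X$, the variable $q$ differs from $z$ by signs, and $\delta$ records the choice of R-charges. We write $\widehat\Gamma_X=\prod\Gamma(1+x_i)$ and $\widehat\Gamma^*_X=\prod\Gamma(1-x_i)$, where $x_i$ are the Chern roots of $X$.

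\medskip\noindent
{\bf Theorem \ref{thm2}.}
For $z\in\TT_G$ deep in a geometric phase with target $X$,
$$
Z(z)=(-1)^{\dim X}\,|z^\delta|^2\int_X\frac{\widehat\Gamma_X^*}{\widehat\Gamma_X}\;\cI(q)\,\overline{\cI(q)} .
$$

\medskip
Combined with the known mirror theorems, this gives $Z=\ee^{-K}$ (Corollary \ref{conj}). In particular, the conjecture holds in every dimension for nef complete intersections in projective toric manifolds and for zero loci of bundles built from the dual tautological bundles on products of Grassmannians. The latter class contains the determinantal threefold which is the main example of \cite{JKLMR}. We do not identify $Z$ with a Gromov--Witten potential in strongly coupled regimes, such as the Pfaffian limit of R\o dland's model.

\smallskip
The proof avoids closing contours. We view $Z$ as a distribution, and show that it satisfies the same differential equations as the sum of residues and has the same asymptotic expansion along one ray. This forces the two to agree. Differential equations and large K\"ahler asymptotics are combined in a similar way in \cite[Section 3]{BH} to evaluate a holomorphic pairing of Gamma series.

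\smallskip
Section \ref{sec.pde} derives the differential equations and proves Theorem \ref{thm1}. Section \ref{sec.fact} expresses $Z$ through Gamma series in an arbitrary phase, for generic $s$. Section \ref{sec.kahler} passes to the values of $s$ which come from geometry and proves Theorem \ref{thm2} and Corollary \ref{conj}. Examples and remaining questions are collected in Section \ref{sec.ex}.

\section{Differential equations}\label{sec.pde}
Here we interpret \eqref{Z} as a distribution on $\TT$ and show that it solves an elliptic system. We begin with the properties of a single factor of $M_s$.

\begin{lemma}\label{gamma}
Let $\gamma(a,b)=\Gamma(a)/\Gamma(1-b)$, where $a-b\in\Z$. Then $\gamma(a,b)=(-1)^{a-b}\gamma(b,a)$. For fixed $a-b$, the poles of $\gamma$ are simple and occur exactly when $a,b\in\Z_{\leq0}$. If ${\rm Re}(a+b)$ stays bounded, then $|\gamma(a,b)|$ is bounded by a polynomial in $|a|+|b|$ for large $|a|+|b|$.
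\end{lemma}

\begin{proof}
The symmetry follows from the reflection formula, so we may assume $a-b\geq0$. The statement about poles is then clear, and a bound on ${\rm Re}(a+b)$ bounds ${\rm Re}\,a$ from below. We have $|\Gamma(1-b)|=|\Gamma(1-\bar b)|=|\Gamma(a+c)|$ with $c=1-{\rm Re}(a+b)$. By Stirling's formula, $\Gamma(a)/\Gamma(a+c)\sim a^{-c}$.
\end{proof}

Since all $s_j$ are positive, $M_s$ has no poles on $\ii\ft\times\Lambda$ and grows at most polynomially there, locally uniformly in $s$. Its Fourier transform
$$
F_s(z)=\sum_{m\in\Lambda}\int_{\ii\ft}M_s(\xi,m)\,z^{-\nu}\bar z^{-\tilde\nu}\,d\xi
$$
is therefore a tempered distribution on $\TT$ which depends continuously on $s$. It is real, because $\overline{M_s(\xi,m)}=M_s(\bar\xi,m)$ and, by Lemma \ref{gamma} and \eqref{CY}, $M_s(\xi,-m)=M_s(\xi,m)$.

\smallskip
For $w\in\ft^*$ let $w(\vartheta)$ be the holomorphic vector field with $w(\vartheta)z^\nu=w(\nu)z^\nu$. We use the notation $(x)_l=\Gamma(x+l)/\Gamma(x)$ and $l^\pm=\max(\pm l,0)$. For $d\in\Lambda$ consider the operator
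$$
\Box_d=\prod_j\big(s_j-w_j(\vartheta)\big)_{w_j(d)^+}-z^d\prod_j\big(s_j-w_j(\vartheta)\big)_{w_j(d)^-}.
$$
These operators give a form of the hypergeometric system of \cite{GKZ}.

\begin{proposition}\label{box}
We have $\Box_dF_s=\overline\Box_dF_s=0$ for all $d\in\Lambda$.
\end{proposition}

\begin{proof}
Let $M^\pm(\nu,\tilde\nu)$ be obtained from $M_s$ by adding $w_j(d)^\pm$ to the argument of the $j$-th numerator for every $j$. The two terms of $\Box_dF_s$ have the integrands $M^+z^{-\nu}\bar z^{-\tilde\nu}$ and $M^-z^{d-\nu}\bar z^{-\tilde\nu}$. Since $M^-(\nu+d,\tilde\nu)=M^+(\nu,\tilde\nu)$, the substitution $(\xi,m)\mapsto(\xi+\frac d2,m-d)$ turns the second integrand into the first, on the contour ${\rm Re}\,\xi=-\frac d2$.

For ${\rm Re}\,\xi=-\frac{td}2$ with $0\leq t\leq1$, the $j$-th factor $\gamma(a,b)$ of $M^+$ has
$$
{\rm Re}(a+b)=2s_j+w_j(d)^+-t\,w_j(d)\geq 2s_j>0 .
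$$
So $M^+$ has no poles between the two contours and is polynomially bounded there. Pairing with a compactly supported test function replaces $z^{-\nu}\bar z^{-\tilde\nu}$ by a function which is entire in $\xi$ and rapidly decreasing in $({\rm Im}\,\xi,m)$. The contour can then be moved back, and $\Box_dF_s=0$. The conjugate equation holds because $F_s$ is real.
\end{proof}

By \eqref{CY}, the two terms of $\Box_d$ have the same order. Up to sign, the principal symbol is
$$
p_d(z,\xi)=\prod_jw_j(\xi)^{w_j(d)^+}-z^d\prod_jw_j(\xi)^{w_j(d)^-}.
$$
Let $\nabla\subset\TT$ be the set of $z$ for which all the forms $p_d(z,\cdot)$ have a common zero in $\PP(\ft_\C)$. It is a closed algebraic subset. By a \emph{solution} we will mean a distribution killed by all $\Box_d$ and $\overline\Box_d$. We give $\TT$ a translation invariant metric.

\begin{proposition}\label{elliptic}
Solutions are real analytic outside of $\nabla$. For every phase $C$ one can choose $U$, independently of $s$, with the following properties. It is disjoint from $\nabla$, and there are constants $p\geq1$ and $B=B(s)$ such that for any solution $u$ on $U$ the vector
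$${\bf u}=\big(\vartheta^{\bf a}\bar\vartheta^{\bf b}u\big)_{|{\bf a}|,|{\bf b}|<p}$$
satisfies $|d{\bf u}|\leq B|{\bf u}|$.
\end{proposition}

\begin{proof}
Let $z_0\notin\nabla$. By the Nullstellensatz, for some $p$ the space of forms of degree $p$ has a basis of products $\xi^{\bf c}p_d(z_0,\xi)$. These products remain a basis for $z$ near $z_0$. Hence every monomial $\vartheta^{\bf a}$ of degree $p$ is a combination of the operators $\vartheta^{\bf c}\Box_d$ and of monomials of lower degree, with holomorphic coefficients. Using this and the conjugate statement, we get $d{\bf u}=\Omega{\bf u}$ for a matrix $\Omega$ of real analytic one-forms. By elliptic regularity, ${\bf u}$ is real analytic.

\smallskip
Now let $S$ be a set of weights which does not span $\ft^*$. By Carath\'eodory's theorem the cone spanned by $S$ is disjoint from $C$. So there is a nonzero $d_S\in\Lambda$ which is positive on $C$ and nonpositive on $S$. For $\xi\neq0$, the set $S$ of weights vanishing at $\xi$ does not span, and the first term of $p_{d_S}$ is nonzero at $\xi$. Thus the first terms of the finitely many forms $p_{d_S}$ have no common zero, and we may choose the above basis from their multiples.

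On $U$ we have $|z^{d_S}|\leq\ee^{-r_0(d_S)}$. If $r_0$ is large, then the corresponding multiples of the full forms $p_{d_S}$ are a basis at every point of $U$, with determinant bounded away from zero. So $U\cap\nabla=\emptyset$. The entries of $\Omega$ are polynomials in the $z^{d_S}$ divided by this determinant, or their conjugates, and are therefore bounded on $U$.
\end{proof}

Let $\varsigma\in\TT$ be the point with $\varsigma^m=(-1)^{2\rho(m)}$. The region $U$ is invariant under multiplication by $\varsigma$.

\begin{theorem}\label{thm1}
The limit defining $Z$ exists locally uniformly on $\TT\setminus\varsigma\nabla$, a set which contains all points deep in any phase. On this set $Z$ is real analytic and
\begin{equation}\label{ZF}
Z(z)=\frac1{|W|}\Big(\prod_{\alpha\in\Delta_+}\big(-\alpha(\vartheta)\alpha(\bar\vartheta)\big)F_s\Big)(\varsigma z).
\end{equation}
\end{theorem}

\begin{proof}
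The right hand side of \eqref{ZF} is the tempered distribution given by \eqref{Z}. It is real analytic outside of $\varsigma\nabla$ by Propositions \ref{box} and \ref{elliptic}. Inserting $\ee^{-\eta(|\xi|^2+|m|^2)}$ convolves it with a heat kernel on $\TT$.

Near a point outside of $\varsigma\nabla$, write the distribution as the sum of a smooth compactly supported function and a tempered distribution which vanishes near that point. The convolutions of the first summand converge to it uniformly. Those of the second tend to zero uniformly near the point, since away from the origin the heat kernel tends to zero in every Schwartz seminorm.
\end{proof}

\section{Factorization into Gamma series}\label{sec.fact}
Throughout this section we fix a phase $C$. We will write $F_s$ as a Hermitian form in Gamma series.

\smallskip
Call $I\subset\{1,\ldots,n\}$ a \emph{basis} if $(w_i)_{i\in I}$ is a basis of $\ft^*$. The cone spanned by these weights either contains $C$ or is disjoint from it, since its boundary does not meet $C$. Let $\cB$ be the set of bases of the first kind. For a basis $I$ we put
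$$
\Lambda_I=\{d\in\ft:w_i(d)\in\Z,\ i\in I\},\qquad
\Lambda_I^+=\{d\in\ft:w_i(d)\in\Z_{\geq0},\ i\in I\},
$$
and $\Vol_I=[\Lambda_I:\Lambda]$. We define $\mu_I\in\ft$ by $w_i(\mu_I)=s_i$ for $i\in I$. The parameter $s$ is \emph{generic} if $s_j-w_j(\mu_I)\notin\Q$ for all bases $I$ and all $j\notin I$.

\smallskip
For generic $s$, $I\in\cB$ and $g\in\Lambda_I$ we set
\begin{align*}
\Phi_{I,g}(z)&=\sum_{d\in g+\Lambda}\frac{z^{\mu_I+d}}{\prod_j\Gamma(1-s_j+w_j(\mu_I+d))},\\
A_{I,g}&=\prod_{i\in I}(-1)^{w_i(g)}\prod_{j\notin I}\frac{\pi}{\sin\pi(s_j-w_j(\mu_I+g))}.
\end{align*}
Only $d\in\Lambda_I^+$ contribute to $\Phi_{I,g}$. By \eqref{CY}, the number $A_{I,g}$ depends only on $g$ modulo $\Lambda$. Convergence follows from a standard estimate, compare \cite{GKZ} and \cite[Section 3]{BH}. We need it in the following uniform version.

\begin{lemma}\label{bound}
Let $y$ vary in a compact subset of $\C^n$, and let $l\in\Z^n$ satisfy $\sum l_j=0$. Put $L=\max|l_j|$. Then
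$$\prod_j|\Gamma(y_j+l_j)|^{-1}=O\big((3\ee)^{nL}\big).$$
The same holds if some of the factors are replaced by $|\Gamma(y_j-l_j)|$, as long as ${\rm Re}(y_j-l_j)\geq\frac12$ for these $j$.
\end{lemma}

\begin{proof}
By Stirling's formula, a factor of either kind is $O(3^{|l_j|}|l_j|^{-l_j})$, where $0^0=1$. Since $\sum l_j=0$, we have
$$
\prod_{l_j\neq0}|l_j|^{-l_j}=\prod_{l_j\neq0}(L/|l_j|)^{l_j}\leq\prod_{l_j>0}(L/l_j)^{l_j}\leq\ee^{nL}.
$$
The lemma follows.
\end{proof}

For $I\in\cB$, $d\in\Lambda_I^+$ and $z\in U$ we have $|z^d|\leq\ee^{-r_0(d)}$. Enlarging $r_0$ makes $r_0(d)/|d|$ uniformly as large as we like. We may therefore choose $U$, independently of $s$, so that Proposition \ref{elliptic} holds and all the series $\Phi_{I,g}$ converge absolutely and locally uniformly on $U$. The function
$$
\Sigma_s(z)=\sum_{I\in\cB}\frac1{\Vol_I}\sum_{g\in\Lambda_I/\Lambda}A_{I,g}\,|\Phi_{I,g}(z)|^2
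$$
is single-valued on $U$. It is a solution, because the identity $(-x)_l/\Gamma(1+x)=(-1)^l/\Gamma(1+x-l)$ and \eqref{CY} give $\Box_d\Phi_{I,g}=0$ term by term.

\smallskip
The terms of $\Sigma_s$ are residues of $M_s$. To see this, consider triples $\mathsf p=(I,d,\tilde d)$ with $I\in\cB$, $d,\tilde d\in\Lambda_I^+$ and $d-\tilde d\in\Lambda$. Put
$$
m_{\mathsf p}=d-\tilde d,\qquad \xi_{\mathsf p}=-\mu_I-\tfrac12(d+\tilde d).
$$
At this point $\nu=-\mu_I-d$ and $\tilde\nu=-\mu_I-\tilde d$. We take the residue of $\Gamma$ at $-w_i(d)$ for $i\in I$ and apply the reflection formula to the other numerators. This gives
\begin{equation}\label{residues}
\begin{split}
\Sigma_s&=\sum_{\mathsf p}a_{\mathsf p}\,\ee^{2r(\xi_{\mathsf p})+\ii\phi(m_{\mathsf p})},\\
a_{\mathsf p}&=\frac1{\Vol_I}\lim_{\xi\to\xi_{\mathsf p}}M_s(\xi,m_{\mathsf p})\prod_{i\in I}w_i(\xi-\xi_{\mathsf p}).
\end{split}
\end{equation}

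\smallskip
We now compare $F_s$ with $\Sigma_s$ along a ray. The argument uses partial fractions and Laplace transforms of cones, as in the theory of the Jeffrey--Kirwan residue \cite{BV}. We normalize the measure $d\phi$ to have total mass one.

\begin{proposition}\label{asymp}
Let $s$ be generic, $\theta\in C$, $m\in\Lambda$ and $\psi\in C_c^\infty(\ft^*)$. As $t\to+\infty$, the value of $F_s-\Sigma_s$ on the test function $\psi(r-t\theta)\ee^{-\ii\phi(m)}$ decays faster than any exponential.
\end{proposition}

\begin{proof}
Put $\hat\psi(\xi)=\int\psi(r)\ee^{2r(\xi)}dr$. The values of $F_s$ and $\Sigma_s$ are
\begin{equation}\label{two}
\int_{\ii\ft}M_s(\xi,m)\hat\psi(\xi)\ee^{2t\theta(\xi)}d\xi
\qquad\text{and}\qquad
\sum_{m_{\mathsf p}=m}a_{\mathsf p}\hat\psi(\xi_{\mathsf p})\ee^{2t\theta(\xi_{\mathsf p})}.
\end{equation}
Choose $\kappa>0$ so that $C$ contains the closed ball of radius $2\kappa$ around $2\theta$. Every $\xi_{\mathsf p}$ is negative on $C$, so
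\begin{equation}\label{neg}
x(\xi_{\mathsf p})\leq-\kappa t|\xi_{\mathsf p}|\quad\text{whenever}\quad|x-2t\theta|\leq\kappa t .
\end{equation}
Fix $A>0$. We will show that both expressions in \eqref{two} differ by $O(\ee^{-\kappa At})$ from the part of the sum with $|\xi_{\mathsf p}|\leq A$. For the second expression this follows from \eqref{neg} and from absolute convergence at one large value of $t$.

\smallskip
By Lemma \ref{gamma}, the poles of the $j$-th factor of $M_s(\cdot,m)$ are the zeros of the affine functions
$$
\ell(\xi)=s_j+w_j(\xi)+\tfrac12|w_j(m)|+l,\qquad l\in\Z_{\geq0}.
$$
Note that $\ell(0)>0$. Take $A'>A$, to be specified below. Let $\cL$ be a finite family of such functions, with nonzero linear parts spanning $\ft^*$, which includes all those that vanish somewhere on the ball of radius $A'+1$ in $\ft$. Then
$$h(\xi)=M_s(\xi,m)\hat\psi(\xi)\prod_{\ell\in\cL}\ell(\xi)$$
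is holomorphic and rapidly decreasing on the tube $|{\rm Re}\,\xi|\leq A'$. By shifting the contour, $H(y)=\int_{\ii\ft}h(\xi)\ee^{y(\xi)}d\xi$ is $O(\ee^{-A'|y|})$. By Fourier inversion, $h(\xi)=\int_{\ft^*}H(y)\ee^{-y(\xi)}dy$ for $|{\rm Re}\,\xi|<A'$, where $dy$ gives $\Lambda^\vee$ covolume one.

\smallskip
Consider a minimal subfamily of $\cL$ with dependent linear parts. Since $s$ is generic, it has no common zero, so some linear combination of its members equals $1$. Multiplying by such combinations repeatedly, we obtain
$$
\frac1{\prod_{\ell\in\cL}\ell}=\sum_{J}\frac{c_J}{\prod_{\ell\in J}\ell},
$$
where $J$ runs over the subfamilies whose linear parts form a basis. Let $\xi_J$ be the common zero of $J$, let $K_J$ be the cone spanned by its linear parts, and let $\Vol_J$ be the absolute value of their determinant. Clearing denominators and evaluating at $\xi_J$ gives $c_J=\prod_{\ell\notin J}\ell(\xi_J)^{-1}$. Since ${\rm Re}\,\ell>0$ on $\ii\ft$, we have there
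$$
\frac1{\prod_{\ell\in J}\ell(\xi)}=\frac1{\Vol_J}\int_{K_J}\ee^{x(\xi_J)-x(\xi)}dx .
$$
Consequently the integral in \eqref{two} equals $\int S(2t\theta-y)H(y)\,dy$, where
$$
S(x)=\sum_{J:\ x\in K_J}\frac{c_J}{\Vol_J}\ee^{x(\xi_J)} .
$$
The function $S$ is bounded, because $\xi_J$ is nonpositive on $K_J$.

\smallskip
Each $J$ with $K_J\supset C$ corresponds to a triple $\mathsf p$ with $m_{\mathsf p}=m$ and $\xi_{\mathsf p}=\xi_J$. All such triples with $|\xi_{\mathsf p}|\leq A$ arise in this way. Let $S_A$ be the sum of the terms of $S$ which correspond to the latter triples, viewed as a function on all of $\ft^*$. By \eqref{residues} we have $c_Jh(\xi_J)/\Vol_J=a_{\mathsf p}\hat\psi(\xi_{\mathsf p})$, so
$$
\int S_A(2t\theta-y)H(y)\,dy=\sum_{m_{\mathsf p}=m,\ |\xi_{\mathsf p}|\leq A}a_{\mathsf p}\hat\psi(\xi_{\mathsf p})\ee^{2t\theta(\xi_{\mathsf p})}.
$$
It remains to bound the contribution of $S-S_A$. For $|y|\leq\kappa t$ the point $2t\theta-y$ lies in $C$, and $S-S_A$ is $O(\ee^{-\kappa At})$ at this point by \eqref{neg}. For $|y|>\kappa t$ it is $O(\ee^{A(2t|\theta|+|y|)})$. Its integral against $H$ over this second region is also $O(\ee^{-\kappa At})$, provided that $A'$ is large enough in terms of $A$, $\kappa$ and $\theta$.
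\end{proof}

\begin{theorem}\label{fact}
For generic $s$ we have $F_s=\Sigma_s$ on $U$. Consequently, on $U$
$$
Z(z)=\frac{(-1)^{|\Delta_+|}}{|W|}\sum_{I\in\cB}\sum_{g\in\Lambda_I/\Lambda}\frac{A_{I,g}}{\Vol_I}\,
\Big|\Big(\prod_{\alpha\in\Delta_+}\alpha(\vartheta)\,\Phi_{I,g}\Big)(\varsigma z)\Big|^2 .
$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{elliptic} to the solution $u=F_s-\Sigma_s$. We write $\TT$ additively in the coordinates $(r,\phi)$ and denote the distance to the origin by $|\cdot|$. The set $U$ is the product of a convex set and a compact torus. So for $x,x+y\in U$, Gr\"onwall's inequality gives
\begin{equation}\label{gronwall}
|{\bf u}(x+y)-{\bf u}(x)|\leq(\ee^{B|y|}-1)\,|{\bf u}(x)| .
\end{equation}
Let $\chi\geq0$ be the product of a bump function in $r$ and a Fej\'er kernel in $\phi$, chosen so that $\int\chi=1$ and $\int(\ee^{B|y|}-1)\chi(y)\,dy\leq\frac12$. Fix $\theta\in C$ and put $x_t=(t\theta,0)$. For large $t$, inequality \eqref{gronwall} implies
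$$
|{\bf u}(x_t)|\leq2\,\Big|\int{\bf u}(x_t+y)\chi(y)\,dy\Big| .
$$
The function $\chi$ and its derivatives are finite sums of functions $\psi(r)\ee^{-\ii\phi(m)}$. After integration by parts, Proposition \ref{asymp} shows that $|{\bf u}(x_t)|$ decays faster than any exponential. For any $x\in U$ we have $|{\bf u}(x)|\leq\ee^{B|x-x_t|}|{\bf u}(x_t)|$ by \eqref{gronwall}. Letting $t\to\infty$ gives ${\bf u}(x)=0$. The formula for $Z$ follows from \eqref{ZF}.
\end{proof}

\section{K\"ahler potential}\label{sec.kahler}
We now turn to models which describe a Calabi--Yau manifold. Their parameters $s$ are not generic, and the individual terms in Theorem \ref{fact} have poles there. The limit of the sum will be computed by localization. All GIT quotients are taken as stacks.

\begin{definition}\label{defgeom}
A \emph{geometric phase} consists of representations $V$ and $E$ of $G$, with weights $Q_a$ and $P_b$, a character $\theta$ of $G$ and an equivariant polynomial map $f:V\to E$, subject to the following conditions.
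\begin{enumerate}
\item The $Q_a$ lie in an open half-space, and $\theta$ lies in an open GIT chamber $C$ for the action of $T$ on $V$. Thus $V\git T$ is a projective toric orbifold.
\item All $P_b$ lie in the closure of $C$, and $\sum Q_a=\sum P_b$.
\item The map $f$ is transverse to zero on the $\theta$-semistable locus $V^{ss}$ of $G$, and $G$ acts freely on the nonempty set $V^{ss}\cap f^{-1}(0)$.
\end{enumerate}
Its \emph{target} is the projective manifold $X=(V^{ss}\cap f^{-1}(0))/G$. It has $c_1(X)=0$ and dimension $D=\dim V-\dim G-\dim E$.
\end{definition}

The matter representation is $V\oplus E^*$, so the weights $w_j$ are the $Q_a$ and the $-P_b$. By (1) and averaging over $W$, there is a $W$-invariant $\delta\in\ft$ with $Q_a(\delta)>0$ and $P_b(\delta)<1$. As in \cite{JKLMR}, the R-charges are those for which the superpotential defined by $f$ has charge two:
\begin{equation}\label{charges}
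s_a=Q_a(\delta),\qquad s_b=1-P_b(\delta).
\end{equation}

\begin{remark}\label{diverge}
By the proof of Lemma \ref{gamma}, the integrand of \eqref{Z} has modulus comparable to $(|\xi|+|m|)^{-D-k}$ on an open cone of directions in $\ii\ft\times\ft$. So \eqref{Z} does not converge absolutely if $k\geq D$.
\end{remark}

\begin{lemma}
The cone $C$ is a phase for $V\oplus E^*$, and every $I\in\cB$ consists of weights of $V$.
\end{lemma}

\begin{proof}
Suppose that $x=\sum c_aQ_a-\sum c_bP_b\in C$ with nonnegative coefficients. Then $\sum c_aQ_a\in C+\overline C=C$. Since $C$ is a chamber for $V$, at least $k$ of the $c_a$ are nonzero. This implies both claims.
\end{proof}

We choose representatives $g$ of the finitely many classes in $\bigcup_{I\in\cB}\Lambda_I/\Lambda$, using $0$ for the trivial class. Let $V^g$ and $E^g$ be the subspaces fixed by $\exp(2\pi\ii g)\in T$. We put
$$
\cB_g=\{I\in\cB:g\in\Lambda_I\},\qquad
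L_g=(g+\Lambda)\cap\bigcup_{I\in\cB}\Lambda_I^+ .
$$
Condition (2) gives $P_b(d)\geq0$ for $d\in L_g$. Define $q\in\TT$ by $\log q=\log z+\pi\ii\sum P_b$. For $\eps\in\ft_\C$ near zero, consider the series
\begin{equation}\label{Psi}
\Psi_g=\sum_{d\in L_g}(-1)^{2\rho(d-g)}q^{\eps+d}\prod_{\alpha\in\Delta_+}\alpha(\eps+d)\,
\frac{\prod_b\Gamma(1+v_b+P_b(d))}{\prod_a\Gamma(1+u_a+Q_a(d))},
\end{equation}
where $u_a=Q_a(\eps)$ and $v_b=P_b(\eps)$. By Lemma \ref{bound} it converges on $U$ to a holomorphic function, even if $u_a$ and $v_b$ are treated as independent small variables. Let $\overline\Psi_g$ be the same series with $\bar q$ in place of $q$. Finally, put
$$
\sigma_c(x)=\begin{cases}\dfrac{\sin\pi(x+c)}{\pi x},&c\in\Z,\\[3mm]\dfrac{\sin\pi(x+c)}{\pi},&c\notin\Z,\end{cases}
\qquad\qquad
S_g=\frac{\prod_b\sigma_{P_b(g)}(v_b)}{\prod_a\sigma_{Q_a(g)}(u_a)} .
$$
The functions $\sigma_c$ are holomorphic and nonzero at $x=0$.

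\smallskip
A power series in $\eps$ defines a cohomology class on any quotient by $T$, with a character going to the first Chern class of its line bundle. Likewise, a $W$-invariant series defines a class on a quotient by $G$. We denote Euler classes by ${\rm eu}$.

\begin{proposition}\label{toric}
For the parameters \eqref{charges} and $z\in U$ we have
$$
Z(z)=\frac{(-1)^{D+|\Delta_+|}}{|W|}\,|z^\delta|^2\sum_g\int_{V^g\git T}{\rm eu}(E^g)\,S_g\,\Psi_g\overline\Psi_g .
$$
\end{proposition}

\begin{proof}
Add a small real vector $\lambda$ to the parameters \eqref{charges} so that they become generic. Redefine $u_a=Q_a(\eps)-\lambda_a$ and $v_b=P_b(\eps)+\lambda_b$. For $I\in\cB$ we have $\mu_I=\delta+\eps_I$, where $\eps_I$ is the point at which $u_i=0$ for all $i\in I$.

\smallskip
Let us rewrite the term $(I,g)$ of Theorem \ref{fact}, evaluating everything at $\eps=\eps_I$. A weight of $V$ contributes $1/\Gamma(1+u_a+Q_a(d))$ to $\Phi_{I,g}$. A weight of $E^*$ contributes
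$$
\frac1{\Gamma(-v_b-P_b(d))}=-(-1)^{P_b(d-g)}\,\frac{\sin\pi(v_b+P_b(g))}{\pi}\,\Gamma(1+v_b+P_b(d)).
$$
Up to constants of modulus one, the signs $(-1)^{P_b(d-g)}$ turn $z$ into $q$, and $\varsigma$ produces the sign in \eqref{Psi}. The roots vanish on $\delta$. The terms of \eqref{Psi} with $d\notin\Lambda_I^+$ vanish at $\eps_I$. Moreover,
$$
A_{I,g}=\prod_{i\in I}(-1)^{Q_i(g)}\prod_{a\notin I}\frac{-\pi}{\sin\pi(u_a+Q_a(g))}\prod_b\frac{-\pi}{\sin\pi(v_b+P_b(g))}.
$$
We have $\sigma_c(0)=(-1)^c$ for $c\in\Z$, and $\dim V-k+\dim E\equiv D \pmod 2$. Therefore
\begin{equation}\label{fixedpoints}
Z=\frac{(-1)^{D+|\Delta_+|}}{|W|}|z^\delta|^2\sum_g\sum_{I\in\cB_g}
\left.\frac{S_g\Psi_g\overline\Psi_g\prod_{P_b(g)\in\Z}v_b}{\Vol_I\prod_{a\notin I,\ Q_a(g)\in\Z}u_a}\right|_{\eps=\eps_I}.
\end{equation}

The set $\cB_g$ indexes the torus fixed points of $V^g\git T$. The point $I$ has an automorphism group of order $\Vol_I$, and its tangent weights are the $u_a$ in the denominator. The numerator is a holomorphic function of $(\eps,\lambda)$ near zero which does not depend on $I$. Expand it in a Taylor series. By the localization formula, the terms of degree less than $\dim V^g\git T$ contribute zero to the inner sum, and the terms of this degree contribute the integral in the statement.

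Now replace $\lambda$ by $t\lambda$ and let $t\to0$ through values for which $s$ is generic. The remainder of the Taylor series contributes $O(t)$, locally uniformly in $z$. By \eqref{ZF}, the left hand side of \eqref{fixedpoints} is continuous in $s$ as a distribution on $U$. So the two sides of the statement agree as distributions, and both are continuous.
\end{proof}

From now on $z\in\TT_G$, and $\log z$ is chosen $W$-invariant. Let $G_g$ be the identity component of the centralizer of $\exp(2\pi\ii g)$. Its roots are the $\alpha$ with $\alpha(g)\in\Z$. We denote its Weyl group by $W_g$.

\begin{lemma}\label{anti}
As functions of $\eps$, the series $\Psi_g$ and $\overline\Psi_g$ are anti-invariant under $W_g$, and $S_g$ is invariant.
\end{lemma}

\begin{proof}
Consider the reflection $d\mapsto d-\alpha(d)\alpha^\vee$, where $\alpha(g)\in\Z$. It preserves $g+\Lambda$, permutes the weights of $V$ and of $E$, and fixes $\theta$ and $\log q$. So it preserves $L_g$. It changes $2\rho(d)$ by an even integer, since $\rho(\alpha^\vee)\in\Z$, and it changes the sign of the product of the positive roots. This proves the first claim. Since $\sigma_{c+1}=-\sigma_c$, the reflection multiplies $S_g$ by $-1$ raised to the power $\alpha(g)(\sum Q_a-\sum P_b)(\alpha^\vee)=0$.
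\end{proof}

In particular, $\Psi_0$ is divisible by $\prod_{\alpha\in\Delta_+}\alpha(\eps)$. Hence
\begin{equation}\label{I}
\cI(q)=\sum_{d\in L_0}(-1)^{2\rho(d)}q^{\eps+d}\prod_{\alpha\in\Delta_+}\frac{\alpha(\eps+d)}{\alpha(\eps)}\,
\frac{\prod_b(1+P_b(\eps))_{P_b(d)}}{\prod_a(1+Q_a(\eps))_{Q_a(d)}}
\end{equation}
is holomorphic and $W$-invariant in $\eps$. Its class in $H^*(X,\C)$ is the \emph{$I$-function} of $X$, with the loop parameter set equal to one.

\smallskip
We will use Martin's integration formula \cite{Martin}. Let $G'$ be a connected reductive group with maximal torus $T$ and Weyl group $W'$. Suppose that it acts on a vector space $V'$, with a character for which $V'\git T$ is projective and has no strictly semistable points. Then for any $W'$-invariant class $\omega$
\begin{equation}\label{martin}
\int_{V'\git T}\omega\prod_{\alpha}\alpha(\eps)=|W'|\int_{V'\git G'}\omega ,
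\end{equation}
where the product is over all roots of $G'$.

\begin{theorem}\label{thm2}
For $z\in\TT_G$ deep in a geometric phase with target $X$,
$$
Z(z)=(-1)^{D}\,|z^\delta|^2\int_X\frac{\widehat\Gamma_X^*}{\widehat\Gamma_X}\;\cI(q)\,\overline{\cI(q)} .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{anti}, the function $S_g\Psi_g\overline\Psi_g$ is the product of all the roots of $G_g$ and a $W_g$-invariant function. By \eqref{martin}, the term $g$ of Proposition \ref{toric} is the integral over $V^g\git G_g$ of a multiple of ${\rm eu}(E^g)$.

\smallskip
Let $g\neq0$. On $V^g$ the moment map of $G$ takes values fixed by $\exp(2\pi\ii g)$, so it agrees with the moment map of $G_g$. By the Kempf--Ness theorem, the $G_g$-semistable points of $V^g$ lie in $V^{ss}$. They have nontrivial stabilizers, so by condition (3) the map $f$ does not vanish at them. As $f(V^g)\subset E^g$, the bundle associated to $E^g$ on $V^g\git G_g$ has a nowhere vanishing section. Thus the term $g$ is zero.

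\smallskip
For $g=0$ we have
$$
\Psi_0=\cI\cdot\prod_{\alpha\in\Delta_+}\alpha(\eps)\,\frac{\prod_b\Gamma(1+v_b)}{\prod_a\Gamma(1+u_a)},
\qquad
\sigma_0(x)=\frac1{\Gamma(1+x)\Gamma(1-x)}.
$$
The product of all the roots is $(-1)^{|\Delta_+|}\prod_{\alpha\in\Delta_+}\alpha(\eps)^2$. So \eqref{martin} gives
$$
Z=(-1)^D|z^\delta|^2\int_{V\git G}{\rm eu}(E)\prod_a\frac{\Gamma(1-u_a)}{\Gamma(1+u_a)}\prod_b\frac{\Gamma(1+v_b)}{\Gamma(1-v_b)}\;\cI\,\overline{\cI}.
$$
The class ${\rm eu}(E)$ is dual to $X$. In $K$-theory the tangent bundle of $X$ is $V-E-{\rm Lie}\,G$. The last summand does not contribute to $\widehat\Gamma_X^*/\widehat\Gamma_X$, because the roots come in opposite pairs. Hence the ratio of Gamma functions restricts to $\widehat\Gamma_X^*/\widehat\Gamma_X$.
\end{proof}

It remains to bring in Gromov--Witten invariants. The small $J$-function of $X$ is
$$
J(\tau)=\ee^{\tau}\Big(1+\sum_{\beta\neq0}\ee^{\tau\cdot\beta}\,{\rm ev}_*\frac{[\overline M_{0,1}(X,\beta)]^{\rm vir}}{1-\psi_1}\Big),\qquad\tau\in H^2(X,\C).
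$$
The \emph{quantum K\"ahler potential} is given by
\begin{equation}\label{K}
\ee^{-K(\tau)}=(-1)^D\int_X\frac{\widehat\Gamma_X^*}{\widehat\Gamma_X}\,J(\tau)\,\overline{J(\tau)} .
\end{equation}
Up to a constant, this is the Euler pairing of the period vector with its conjugate in the Gamma structure of \cite{Iritani}; compare \cite{HJLM}.

For $D=3$, let $N_\beta$ be the genus zero Gromov--Witten invariants. By the divisor and dilaton equations, the pushforward in $J$ equals $N_\beta(\beta-2[{\rm pt}])$. We also have $\widehat\Gamma_X^*/\widehat\Gamma_X=1+2\zeta(3)c_3(X)$. So \eqref{K} becomes
\begin{align*}
\ee^{-K}=&-\frac16\int_X(\tau+\bar\tau)^3-2\zeta(3)\chi(X)\\
&+\sum_{\beta\neq0}N_\beta\big(\ee^{\tau\cdot\beta}+\ee^{\bar\tau\cdot\beta}\big)\big(2-(\tau+\bar\tau)\cdot\beta\big).
\end{align*}
With $\tau=2\pi\ii t$, this is $-(2\pi)^3$ times the expression in \cite[Section 2.3]{JKLMR}.

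\smallskip
Let $\cI_0$ and $\cI_1$ be the components of $\cI$ in $H^0(X)$ and $H^2(X)$. The \emph{mirror map} is $\tau(q)=\cI_1/\cI_0$. The genus zero mirror theorem is the identity
\begin{equation}\label{mirror}
\cI(q)=\cI_0(q)\,J(\tau(q)).
\end{equation}
For a geometric phase it is known in each of the following cases.
\begin{enumerate}
\item[(a)] The components of $f$ form a regular sequence on $V$, and every element of $G$ with a fixed point in $V^{ss}$ has a connected centralizer \cite{Webb2,Zhou}. The second condition is automatic for products of general linear groups.
\item[(b)] Both $G$ and $T$ act freely on their semistable loci, and some torus acting on $V$ and commuting with $G$ has isolated fixed points on $V\git G$ \cite{CK,Webb1}.
\item[(c)] We have $G=T$, the quotient $V\git T$ is the standard presentation of a toric orbifold, and the $P_b$ are Cartier on its coarse space \cite{Givental,CCIT}.
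\end{enumerate}
The convexity assumptions of these papers hold because $P_b(d)\geq0$ for all $d\in L_g$.

\begin{corollary}\label{conj}
Suppose that \eqref{mirror} holds, for example that one of (a), (b), (c) is satisfied. Then for $z\in\TT_G$ deep in the geometric phase
$$
Z(z)=|z^\delta\,\cI_0(q)|^2\,\ee^{-K(\tau(q))}.
$$
The right hand side continues to a single-valued real analytic function on the connected Zariski open set $\TT_G\setminus\varsigma\nabla$, and the equality holds on all of this set.
\end{corollary}

\begin{proof}
The series $\cI_0-1$ and $\tau-\log q$ converge and have no constant terms. So deep in $C$ we have $\cI_0\neq0$ and the change of variables is invertible, which makes \eqref{mirror} an identity of convergent series. Substitute it into Theorem \ref{thm2} and compare with \eqref{K}. The set $\TT_G\setminus\varsigma\nabla$ is nonempty, since it contains the points with $r=t\theta$ for large $t$. The last claim now follows from Theorem \ref{thm1}.
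\end{proof}

\section{Examples and open questions}\label{sec.ex}
The normalizations can be checked on the smallest model. Let $G=\C^*$, let $V$ have weights $(1,1)$ and let $E$ have weight $2$, so that $X$ consists of two points. Then $q=z$ and $\cI=\sum_d\binom{2d}dz^d$. Theorem \ref{thm2} and analytic continuation give
$$Z=\frac{2|z|^{2\delta}}{|1-4z|}.$$
This is singular exactly at $\nabla=\{\frac14\}$.

\smallskip
Case (c) contains the complete intersection threefolds given by nef partitions, taken in a maximal projective crepant partial resolution of the toric variety, whenever its class group is torsion free. The ambient space may have orbifold points, but a general $X$ avoids them. Theorem \ref{fact} also applies in the other phases of these models, including the Landau--Ginzburg and hybrid ones.

\smallskip
If $V\git G$ is a product of Grassmannians, then $V\git T$ is a product of projective spaces and $C$ is the positive orthant. So case (b) contains all smooth Calabi--Yau zero loci of transverse sections of bundles associated to polynomial representations $E$. One of them is the Gulliksen--Neg\aa rd threefold studied in \cite{JKLMR}. It is the zero locus of a section of $(\mathcal O(1)\boxtimes\mathcal S^*)^{\oplus4}$ on $\PP^7\times{\rm Gr}(2,4)$, where $\mathcal S$ is the tautological bundle. Here $k=D=3$, so \eqref{Z} is not absolutely convergent and Theorem \ref{thm1} is needed to make sense of it.

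\medskip
{\bf Remaining questions.} Our arguments leave the following problems open.

\begin{itemize}
\item In a strongly coupled limit the character $\theta$ lies in no phase. Theorem \ref{thm1} still applies, but Theorem \ref{fact} does not. Can the expansion of $Z$ in such a limit be identified with a Gromov--Witten potential in general?

\item When $X$ is an orbifold, the terms with $g\neq0$ in Proposition \ref{toric} need not vanish. They should account for the twisted sectors in the orbifold version of \eqref{K}.

\item Can one allow disconnected groups $G$, or bundles which are convex on $V\git G$ but whose weights are not nef on $V\git T$?
\end{itemize}

\end{document}
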